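\documentclass{amsart}

\usepackage{amssymb}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\numberwithin{equation}{section}

\newcommand{\R}{{\mathbb R}}
\newcommand{\C}{\mathcal{C}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\J}{\mathcal{J}}

\title[The sharp threshold on cones]{The sharp threshold for a free boundary problem\\ on three-dimensional cones}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We determine the three-dimensional right circular cones on which the free boundary of a minimizer of the one-phase problem can contain the vertex. This happens exactly when the slope $c$ of the cone is at most the stability threshold $c_0\approx 0.5884$, as conjectured by Allen. The range previously known was $c\leq 0.43$. The proof includes the endpoint and is not computer assisted. We also show that on cones of high dimension stability does not imply minimality.
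\end{abstract}

\maketitle

\section{Introduction}

This paper concerns the one-phase problem
\[
\begin{aligned}
 \Delta_c u&=0 &&\text{in } \{u>0\},\\
 |\nabla_c u|&=1 &&\text{on } \partial\{u>0\},
\end{aligned}
\]
on the cone $\C=\{(z,z_4)\in\R^3\times\R : z_4=c|z|\}$, where $c\geq0$ and the operators are those of the induced metric. The question is whether the free boundary can contain the vertex when $u$ minimizes the functional
\begin{equation}\label{e:functional}
 J_c(v)=\int_{\C_1}|\nabla_c v|^2+\chi_{\{v>0\}},\qquad \C_1=\C\cap\{|z|<1\},
\end{equation}
among functions with the same boundary values.

The Euclidean theory of \eqref{e:functional} begins with Alt and Caffarelli \cite{ac81}. It has been extended to singular spaces with Ricci curvature bounds \cite{czz21,w26}, where blow-up leads to minimizers on metric cones, and circular cones are the simplest examples. In two dimensions, Allen and Chang-Lara \cite{acl15} proved that the free boundary misses the vertex for every $c>0$.

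In three dimensions, Allen \cite{a17} reduced the question to the minimality of one axially symmetric, one-homogeneous solution $u_c$. He found a number $c_0$ such that $u_c$ is stable exactly when $c\leq c_0$, and deduced that the free boundary misses the vertex when $c>c_0$. He also proved that $u_c$ is a minimizer for small $c$, and conjectured that this remains true up to $c_0$. Allen, Barker, Gardiner and Zhao \cite{abgz21} computed $c_0\approx0.5884$ and gave a computer-assisted proof of minimality for $c\leq0.43$. They observed that their supersolutions cannot be pushed much further, and we know of no later progress on the interval $0.43<c\leq c_0$.

Our main result, Theorem \ref{t:main}, proves the conjecture: \emph{for every $0\leq c\leq c_0$, the solution $u_c$ is the unique minimizer of $J_c$ with its boundary values.} Hence the free boundary of a minimizer can contain the vertex if and only if $c\leq c_0$.

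The proofs in \cite{a17,abgz21} use the barrier method of De Silva and Jerison \cite{dj09}; see \cite{cv26} for a recent use of that method in Euclidean space. We compare energies directly. For competitors below $u_c$ we need an inequality for the same function $G$ that governs the subsolutions of \cite{a17}. It was verified by computer for $c\leq0.58828$ in \cite{abgz21}, and we give a short proof for all $c\leq c_0$.

The main difficulty lies with competitors above $u_c$. At $c=c_0$ the second variation has no room to spare, and the third order term has the unfavorable sign. We apply along each ray a nonlinear form of Hardy's inequality, which keeps the sharp constant at second order and gains a cubic term. What remains is a variational problem in one angular variable, which we bound from below by duality. The argument is a one-sided calibration in the spirit of \cite{abd03,dp09}. The search for a nonlinear multiplier in Hardy's inequality was guided by the Hadeler--Rothe principle for the speed of travelling fronts \cite{hr75}.

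For area-minimizing hypersurfaces, Morgan \cite{m02} determined when a hyperplane through the vertex of a circular cone is minimizing, and there stability and minimality coincide; see the discussion in \cite{a17}. Theorem \ref{t:main} is the one-phase counterpart in dimension three. The analogy does not extend to all dimensions. In Theorem \ref{t:high} we exhibit, in every sufficiently large dimension, cones on which the symmetric solution is stable but not minimizing.

\subsection{Outline and Notation}
Section \ref{s:prelim} introduces coordinates, the solution $u_c$, and two energy identities. Section \ref{s:critical} contains the bounds we need at the critical value. Competitors below $u_c$ are treated in Section \ref{s:below} and competitors above $u_c$ in Section \ref{s:above}, which ends with Theorem \ref{t:main}. Section \ref{s:high} is about high dimensions. The following conventions are used throughout.
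\begin{itemize}
 \item $\kappa=1/(1+c^2)$ and $\kappa_0=1/(1+c_0^2)$.
 \item $\Omega=\{u_c>0\}$, and $K$ is the interior of $\{u_c=0\}$.
 \item $\bar f(x)=\frac1x\int_0^x f$ is the mean of a function $f$ over $[0,x]$.
 \item Decimals appearing in inequalities are exact rational numbers.
\end{itemize}

\section{Preliminaries}\label{s:prelim}

Let $(r,\theta,\phi)$ be spherical coordinates for $z\in\R^3$, and put
\[
 x=\frac{1-\cos\phi}{2}\in[0,1],\qquad \omega(x)=x(1-x).
\]
Then
\begin{equation}\label{e:gradient}
 |\nabla_c v|^2=\kappa v_r^2+\frac{\omega}{r^2}v_x^2+\frac{1}{4\omega r^2}v_\theta^2 .
\end{equation}
The volume form is a constant multiple of $r^2\,dr\,dx\,d\theta$. The constant does not affect minimality, so we drop it, both in $J_c$ and in the volume $|E|$ of a set $E$.

A function $r^\lambda F(x)$ is harmonic on $\C$ when $F$ solves Legendre's equation $(\omega F')'+\beta F=0$ with $\beta=\kappa\lambda(\lambda+1)$. The solution regular at $x=0$ is
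\begin{equation}\label{e:series}
 F_\beta(x)=\sum_{n=0}^\infty a_nx^n,\qquad a_0=1,\qquad a_{n+1}=\frac{n^2+n-\beta}{(n+1)^2}\,a_n .
\end{equation}
For $\lambda=1$ we have $\beta=2\kappa\in(0,2]$, so $a_1<0$ and $a_n\leq0$ for $n\geq2$. Thus $F_{2\kappa}$ is strictly decreasing. Its zero $x_c$ is determined by the fact that the cap $\{x<x_c\}\subset S^2$ has first Dirichlet eigenvalue $2\kappa$. In particular $x_c$ is continuous and strictly increasing in $c$, and equals $1/2$ when $c=0$. Let $f$ be the positive multiple of $F_{2\kappa}$ with $\omega(x_c)f'(x_c)^2=1$. The symmetric solution is
\[
 u_c=r\max\{f(x),0\},
\]
so that $\Omega=\{x<x_c\}$ and $K=\{x>x_c\}$.

For $\lambda=-1/2$ we write $g=F_{-\kappa/4}$. All its coefficients are positive, so $g$ is positive and increasing. Integrating the equations for $f$ and $g$ gives
\begin{equation}\label{e:means}
 (1-x)f'=-2\kappa\bar f,\qquad (1-x)g'=\frac\kappa4\,\bar g .
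\end{equation}

\begin{lemma}\label{l:energy}
Let $v\geq0$ and $v-u_c\in W_0^{1,2}(\C_1)$.
\begin{enumerate}
\item If $v\leq u_c$, $w=u_c-v$ and $E=\Omega\cap\C_1\cap\{v=0\}$, then
\[
 J_c(v)-J_c(u_c)=\int_{\C_1}|\nabla_c w|^2-|E| .
\]
\item If $v\geq u_c$ and $w=v-u_c$, then
\[
\begin{aligned}
 J_c(v)-J_c(u_c)={}&\int_{\C_1}|\nabla_c w|^2+|K\cap\{w>0\}|\\
 &-2\sqrt{\omega(x_c)}\int_0^{2\pi}\!\!\int_0^1 w(r,x_c,\theta)\,r\,dr\,d\theta .
\end{aligned}
\]
\end{enumerate}
\end{lemma}

\begin{proof}
The function $u_c$ is Lipschitz, and harmonic in $\Omega$. For $w\in W_0^{1,2}(\C_1)$, integration by parts gives
\[
 \int_{\C_1}\nabla_c u_c\cdot\nabla_c w=-\sqrt{\omega(x_c)}\int_0^{2\pi}\!\!\int_0^1 w(r,x_c,\theta)\,r\,dr\,d\theta .
\]
Both identities follow by expanding $|\nabla_c v|^2$. In (1) the trace of $w$ on $\{x=x_c\}$ vanishes because $0\leq w\leq u_c$.
\end{proof}

\section{The critical value}\label{s:critical}

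Define
\[
 h(c)=1-\frac1{2x_c},\qquad L(\kappa,x)=\frac{(1-x)g'(x)}{g(x)} .
\]
In the variable $t=1-2x$, the instability criterion of \cite{a17}, as recorded in \cite[Section 3]{abgz21}, is $|t_c|/(1-t_c^2)>|g_t(t_c)|/g(t_c)$. In our notation this reads $h(c)>L(\kappa,x_c)$. The critical value $c_0$ is the value of $c$ at which equality holds. We quote one result, which is used only for the last assertion of Theorem \ref{t:main}.

\begin{theorem}[Allen {\cite[Corollary 1.4]{a17}}]\label{t:allen}
If $c>c_0$ and $u$ is a minimizer of $J_c$, then the vertex does not belong to $\partial\{u>0\}$.
\end{theorem}

There is a variational formula for $L$. Given $x\in(0,1)$, let $k=1/x-1$ and $\gamma(s)=g(x(1+s))/g(x)$ for $-1\leq s\leq0$. Then
\begin{equation}\label{e:gamma}
 \big((1+s)(k-s)\gamma'\big)'=\frac\kappa4\gamma,\qquad \gamma(0)=1,\qquad k\gamma'(0)=L(\kappa,x).
\end{equation}
Consequently
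\begin{equation}\label{e:Lmin}
 L(\kappa,x)=\min_{\varphi(0)=1}\int_{-1}^0\Big[(1+s)(k-s)\varphi'^2+\frac\kappa4\varphi^2\Big]ds,
\end{equation}
and the minimum is attained at $\gamma$. So $L$ increases with $\kappa$ and decreases with $x$. It follows that $h(c)-L(\kappa,x_c)$ is continuous and strictly increasing in $c$. It is negative at $c=0$, and the next proof shows that it is positive when $\kappa=0.74$. Thus $c_0$ is well defined, and
\begin{equation}\label{e:stable}
 h(c)\leq L(\kappa,x_c)\qquad\text{for }0\leq c\leq c_0 .
\end{equation}
We set
\[
 \eta=h(c_0)=L(\kappa_0,x_{c_0}),\qquad \vartheta=1-\frac{4\eta}{\kappa_0}.
\]

\begin{lemma}\label{l:numbers}
We have $\kappa_0>0.74$, \ $x_{c_0}<0.604$, \ $0.168<\eta<0.173$, and $\vartheta<0.093$.
\end{lemma}

\begin{proof}
Take $\kappa=0.74$, so that $\beta=1.48$ in \eqref{e:series}. The numbers $|a_n|$ decrease for $n\geq1$, and to five decimal places $|a_1|,\dots,|a_7|$ are
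\[
 1.48,\quad 0.1924,\quad 0.09663,\quad 0.06353,\quad 0.04706,\quad 0.03729,\quad 0.03083 .
\]
Therefore
\[
 \sum_{n=1}^7|a_n|(0.604)^n>1.0003,\qquad
 \sum_{n=1}^6|a_n|(0.603)^n+\frac{|a_7|(0.603)^7}{1-0.603}<0.9999 .
\]
So for this cone $0.603<x_c<0.604$, which gives $0.17<h(c)<0.173$ and $1/x_c-1<2/3$. The choice $\varphi=1+s/6$ in \eqref{e:Lmin} yields
\[
 L(0.74,x_c)\leq\frac1{72}+0.185\cdot\frac{91}{108}<0.17<h(c).
\]
Hence this value of $c$ exceeds $c_0$. By monotonicity, $\kappa_0>0.74$, $x_{c_0}<0.604$ and $\eta<0.173$.

Next, \eqref{e:means} and the monotonicity of $\bar g$ give
\[
 g(x)-\bar g(x)=\frac1x\int_0^x yg'(y)\,dy\leq\frac\kappa4\,\bar g(x)\,\frac1x\int_0^x\frac{y\,dy}{1-y}.
\]
Since $1/L=4g/(\kappa\bar g)$, at $c=c_0$ we obtain
\[
 \frac1\eta-\frac4{\kappa_0}\leq\frac1{0.604}\int_0^{0.604}\frac{y\,dy}{1-y}=-\frac{\log0.396}{0.604}-1<0.534 .
\]
Thus $1/\eta<4/0.74+0.534<5.95$, so $\eta>0.168$. Also $\vartheta<0.534\,\eta<0.093$.
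\end{proof}

The lemma implies $0.55<c_0<0.6$. The more precise numerical value from \cite{abgz21} is not used.

\section{Competitors below the solution}\label{s:below}

Let $q=g'/g$ and
\[
 G=\frac94\kappa f^2+\omega\,(f'-qf)^2 .
\]
In \cite{a17,abgz21} this function arises as the squared gradient of $rf-\epsilon r^{-1/2}g$ on its zero set. Note that $G(x_c)=1$.

\begin{lemma}\label{l:G}
If $0\leq c\leq c_0$, then $G'<0$ on $(0,x_c)$. In particular $G>1$ on $[0,x_c)$.
\end{lemma}

\begin{proof}
Put $N=f'-qf$ and $D=2\omega q+1-2x$. The equations for $f$ and $g$ give
\[
 (\omega q)'=\frac\kappa4-\omega q^2,\qquad (\omega N)'=-\frac94\kappa f-\omega qN .
\]
Since $(\omega N^2)'=2N(\omega N)'-\omega'N^2$, it follows that
\begin{equation}\label{e:Gprime}
 G'=\frac92\kappa qf^2-DN^2 .
\end{equation}
By \eqref{e:stable}, $D(x_c)=2x_c\big(L(\kappa,x_c)-h(c)\big)\geq0$. Moreover $D'\leq\kappa/2-2\leq-3/2$, and $N\leq f'<0$ on $(0,x_c)$. Hence
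\begin{equation}\label{e:D}
 DN^2\geq\frac32(x_c-x)f'^2 .
\end{equation}

We estimate the first term of \eqref{e:Gprime} using \eqref{e:means}. From $\bar g\leq g$ and $\bar f\geq f$ we get $q\leq\kappa/(4(1-x))$ and $2\kappa f\leq(1-x)|f'|$. Because $\bar f$ decreases, so does $(1-x)|f'|$. Thus $|f'(y)|\leq|f'(x)|/(1-x_c)$ for $x\leq y\leq x_c$, and integration gives $f\leq(x_c-x)|f'|/(1-x_c)$. Altogether,
\[
 \frac92\kappa qf^2\leq\frac9{16}f|f'|\leq\frac{9}{16(1-x_c)}(x_c-x)f'^2 .
\]
By Lemma \ref{l:numbers} we have $1-x_c>3/8$, so the right side is strictly smaller than the right side of \eqref{e:D}.
\end{proof}

\begin{proposition}\label{p:below}
Let $0\leq c\leq c_0$. If $0\leq v\leq u_c$ and $v-u_c\in W_0^{1,2}(\C_1)$, then $J_c(v)\geq J_c(u_c)$, with equality only for $v=u_c$.
\end{proposition}

\begin{proof}
Let $w$ and $E$ be as in Lemma \ref{l:energy}(1), so $w\in W_0^{1,2}(\Omega\cap\C_1)$. Put $X=\nabla_c\log(r^{-1/2}g)$. Since $r^{-1/2}g$ is harmonic, $\operatorname{div}X=-|X|^2$, and $|X|\leq C/r$ in $\Omega$. Integrating by parts gives the classical ground state identity
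\[
 \int_{\Omega\cap\C_1}|\nabla_c w|^2=\int_{\Omega\cap\C_1}|\nabla_c w-wX|^2 .
\]
It holds first for test functions, and then for $w$ by density and Hardy's inequality. Almost everywhere on $E$ we have $w=u_c$ and $\nabla_c w=\nabla_c u_c$, so the integrand on the right equals $G$ there. Hence
\[
 J_c(v)-J_c(u_c)\geq\int_E(G-1)\geq0 .
\]
If equality holds, then $|E|=0$ by Lemma \ref{l:G}, and Lemma \ref{l:energy}(1) gives $w=0$.
\end{proof}

\section{Competitors above the solution}\label{s:above}

Throughout this section we fix the constants
\[
 k=1-2\eta=\frac1{x_{c_0}}-1,\qquad \mu=0.74\,k,
\]
and the weight
\[
 p(s)=\begin{cases}(1+s)(k-s),&-1\leq s<0,\\ (1-s)(1+ks),&0\leq s\leq1.\end{cases}
\]
None of these depends on $c$. For $W=W(r,s)$ on $(0,1)\times(-1,1)$, define
\[
\begin{aligned}
 \J(W)=\int_0^1\bigg\{&\int_{-1}^0\big(\kappa_0r^2W_r^2+pW_s^2\big)\,ds\\
 &+\int_0^1\big(\mu r^2W_r^2+pW_s^2+r^2\chi_{\{W>0\}}\big)\,ds-2rW(r,0)\bigg\}\,dr .
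\end{aligned}
\]
The whole range $c\leq c_0$ will follow from the single inequality $\J\geq0$. We begin with the radial variable.

\begin{lemma}\label{l:hardy}
Let $Y\geq0$ be locally absolutely continuous on $(0,1]$, with $Y(1)=0$ and $\int_0^1r^2Y'^2<\infty$. Let $\xi$ be bounded and continuous on $[0,\infty)$, and let $\Xi(a)=\int_0^a\xi$. Then, with $a=Y/r$,
\[
 \int_0^1r^2Y'^2\,dr\geq\int_{\{Y>0\}}\big(6\,\Xi(a)-2a\xi(a)-\xi(a)^2\big)r^2\,dr .
\]
\end{lemma}

\begin{proof}
By Cauchy--Schwarz, $Y\leq Cr^{-1/2}$, so $r^3\Xi(a)$ vanishes at both ends of $(0,1)$. Its derivative is $r^2\big(3\Xi(a)-a\xi(a)+\xi(a)Y'\big)$, and therefore
\[
 \int_0^1\xi(a)Y'r^2\,dr=\int_0^1\big(a\xi(a)-3\Xi(a)\big)r^2\,dr .
\]
Now integrate $Y'^2\geq-2\xi(a)Y'-\xi(a)^2$ against $r^2$ over $\{Y>0\}$, and use that $Y'=0$ almost everywhere on $\{Y=0\}$.
\end{proof}

We use two choices of $\xi$. A constant $\xi=A$ gives
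\begin{equation}\label{e:hardyK}
 \int_0^1r^2Y'^2\,dr\geq\int_0^1\big(4AY/r-A^2\chi_{\{Y>0\}}\big)r^2\,dr .
\end{equation}
The second choice is $\xi(a)=a/2-a^2/8$ for $a\leq2$ and $\xi(a)=1/2$ for $a\geq2$. Applied to $Y/\lambda$ with $\lambda>0$, it gives
\begin{equation}\label{e:hardyO}
 \int_0^1r^2Y'^2\,dr\geq\int_0^1\lambda^2\,V\Big(\frac{Y}{\lambda r}\Big)r^2\,dr,
\end{equation}
where
\[
 V(a)=\begin{cases}\frac14a^2+\frac18a^3-\frac1{64}a^4,&0\leq a\leq2,\\[2pt] 2a-\frac94,&a\geq2.\end{cases}
\]
The term $a^2/4$ is the one in the usual Hardy inequality. We have gained a cubic term for small $a$, at the price of only linear growth for large $a$.

The function $V$ is $C^1$ and convex, so it lies above its tangent line at $a=2\tau$. That is, for $a\geq0$ and $0\leq\tau\leq1$,
\begin{equation}\label{e:tangent}
 V(a)\geq b(\tau)a-\Psi(\tau),
\end{equation}
where
\[
 b(\tau)=\tau+\tfrac32\tau^2-\tfrac12\tau^3,\qquad \Psi(\tau)=\tau^2+2\tau^3-\tfrac34\tau^4 .
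\]
We record that $b(1)=2$ and
\begin{equation}\label{e:bpsi}
 b^2-\Psi=\tau^3\big(1+2\tau-\tfrac32\tau^2+\tfrac14\tau^3\big)\geq0 .
\end{equation}

We turn to the angular variable. Let $\gamma$ be the function in \eqref{e:gamma} for $\kappa=\kappa_0$ and $x=x_{c_0}$, and let
\[
 I(s)=(1-\eta)s^2-\eta s^3 .
\]
On $[0,1]$ the function $I'/2=s(1-\eta-\frac32\eta s)$ increases from $0$ to $1-\frac52\eta<0.58$, while $\mu>0.48$. Hence
\begin{equation}\label{e:Ibounds}
 I'\geq0\quad\text{and}\quad \frac{I'^2}{4\mu}\leq1\qquad\text{on }[0,1].
\end{equation}
Call a function $\alpha$ \emph{admissible} if it is nonnegative and locally absolutely continuous on $(-1,1)$, with $\int_{-1}^1p\alpha'^2<\infty$. By Cauchy--Schwarz, such a function grows at most like $|\log(1-|s|)|^{1/2}$ as $s\to\pm1$. Define
\[
\begin{aligned}
 \E_-(\alpha)&=\int_{-1}^0\Big[p\alpha'^2+\frac{\kappa_0}4\gamma^2\,V\Big(\frac{2\alpha}\gamma\Big)\Big]ds,\\
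 \E_+(\alpha)&=\int_0^1\Big[p\alpha'^2+2I'\alpha+\Big(1-\frac{I'^2}{4\mu}\Big)\chi_{\{\alpha>0\}}\Big]ds .
\end{aligned}
\]
The next three lemmas show that $\E_-(\alpha)+\E_+(\alpha)\geq2\alpha(0)$.

\begin{lemma}\label{l:minus}
For every admissible $\alpha$ and every $\tau\in[0,1]$, with $b=b(\tau)$ and $\Psi=\Psi(\tau)$,
\[
 \E_-(\alpha)\geq2\eta b\,\alpha(0)-\eta\big[\Psi+\vartheta(b^2-\Psi)\big].
\]
\end{lemma}

\begin{proof}
All integrals in this proof are over $(-1,0)$. By \eqref{e:gamma}, $(p\gamma')'=\frac{\kappa_0}4\gamma$, and $p\gamma'$ equals $0$ at $s=-1$ and tends to $\eta$ as $s\nearrow0$. Therefore
\[
 \frac{\kappa_0}4\int\gamma=\eta,\qquad \int p\gamma'^2+\frac{\kappa_0}4\int\gamma^2=\eta .
\]
Since $\int\gamma^2\geq(\int\gamma)^2$, these identities imply $\int p\gamma'^2\leq\eta-4\eta^2/\kappa_0=\eta\vartheta$. Using $\alpha'^2\geq2b\gamma'\alpha'-b^2\gamma'^2$ and \eqref{e:tangent}, we find
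\[
\begin{aligned}
 \E_-(\alpha)&\geq2b\int(p\gamma'\alpha)'-b^2\int p\gamma'^2-\Psi\,\frac{\kappa_0}4\int\gamma^2\\
 &=2\eta b\,\alpha(0)-\eta\Psi-(b^2-\Psi)\int p\gamma'^2 .
\end{aligned}
\]
The claim follows from \eqref{e:bpsi}.
\end{proof}

For $0\leq s\leq\tau\leq1$, put
\[
 \Phi_\tau(s)=1-\eta b(\tau)-I(s),\qquad R(\tau)=\int_0^\tau\Big[1-\frac{I'^2}{4\mu}-\frac{\Phi_\tau^2}{p}\Big]ds .
\]
We have $\Phi_1(1)=0$, so $R(1)$ is finite.

\begin{lemma}\label{l:plus}
Let $\alpha$ be admissible. Let $\tau$ be its first zero in $[0,1)$, and let $\tau=1$ if there is none. Then
\[
 \E_+(\alpha)\geq2\big(1-\eta b(\tau)\big)\alpha(0)+R(\tau).
\]
\end{lemma}

\begin{proof}
By \eqref{e:Ibounds} the integrand of $\E_+$ is nonnegative, so we may discard the interval $(\tau,1)$. On $(0,\tau)$ we have $\alpha>0$ and
\[
 p\alpha'^2+2I'\alpha\geq-2\Phi_\tau\alpha'-\frac{\Phi_\tau^2}p+2I'\alpha=-2(\Phi_\tau\alpha)'-\frac{\Phi_\tau^2}p .
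\]
Integrate over $(0,\tau)$. The boundary term at $\tau$ vanishes, because either $\alpha(\tau)=0$, or else $\tau=1$ and $\Phi_1(s)=O(1-s)$.
\end{proof}

\begin{lemma}\label{l:poly}
For $0\leq\tau\leq1$ we have $R(\tau)\geq\eta\big[\Psi+\vartheta(b^2-\Psi)\big]$.
\end{lemma}

\begin{proof}
We may assume $\tau>0$. On $[0,1]$ we have $p=1-s^2-2\eta s(1-s)$, and so
\[
 \Phi_\tau=p-\eta Z,\qquad Z(s)=b(\tau)-2s+s^2-s^3 .
\]
It follows that
\[
 1-\frac{\Phi_\tau^2}p=s^2+2\eta\big(b(\tau)-s-s^3\big)-\eta^2\frac{Z^2}p .
\]
Also $I'^2/(4\mu)=s^2+\eta s^2(e_0-e_1s+e_2s^2)$, where
\[
 e_0=\frac{0.26}{0.74\,\eta}+\frac\eta\mu,\qquad e_1=\frac{3(1-\eta)}\mu,\qquad e_2=\frac{9\eta}{4\mu}.
\]
Integrating in $s$ and dividing by $\eta$, we obtain the identity
\begin{equation}\label{e:R}
 \frac{R(\tau)}\eta=\tau^2+\Big(3-\frac{e_0}3\Big)\tau^3+\Big(\frac{e_1}4-\frac32\Big)\tau^4-\frac{e_2}5\tau^5-\eta\int_0^\tau\frac{Z^2}p\,ds .
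\end{equation}
The second order term is exactly that of $\Psi$. For the others we use $0.168<\eta<0.173$. Both $\eta/(1-2\eta)$ and $(1-\eta)/(1-2\eta)$ increase with $\eta$. Hence $\eta/\mu<0.358$, and
\begin{equation}\label{e:ebounds}
 e_0<2.46,\qquad e_1>5.06,\qquad e_2<0.81 .
\end{equation}

To bound the integral in \eqref{e:R}, substitute $s=\tau y$. Expanding shows that
\[
 \frac{Z(\tau y)}\tau=(1-\tau)Z_0(y)+\tau Z_1(y),
\]
where
\[
 Z_0=1-2y+\tau\big(\tfrac12+y^3\big),\qquad Z_1=(1-y)(2+y^2).
\]
Since $p$ is concave on $[0,1]$ and $p(0)=1$, we have $p(\tau y)\geq(1-\tau)+\tau p(y)$. By Cauchy--Schwarz,
\[
 \frac1{\tau^3}\int_0^\tau\frac{Z^2}p\,ds\leq(1-\tau)\int_0^1Z_0^2\,dy+\tau\int_0^1\frac{Z_1^2}p\,dy .
\]
Here $\int_0^1Z_0^2=\frac13+\frac9{14}\tau(\tau-\frac7{15})$, and $\frac9{14}(1-\tau)(\tau-\frac7{15})\leq\frac9{14}(\frac4{15})^2<0.05$. For the second integral, convexity and $k>0.65$ give
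\[
 \frac1{1+ky}\leq1-\frac{k}{1+k}\,y\leq1-0.39\,y\qquad(0\leq y\leq1),
\]
so that
\[
 \int_0^1\frac{Z_1^2}p\,dy\leq\int_0^1(1-y)(2+y^2)^2(1-0.39\,y)\,dy=\frac{71}{30}-0.39\cdot\frac{187}{210}<2.02 .
\]
Therefore
\begin{equation}\label{e:Zbound}
 \eta\int_0^\tau\frac{Z^2}p\,ds\leq0.173\,\tau^3\Big(\frac{1-\tau}3+2.07\,\tau\Big)\leq0.058\,\tau^3+0.302\,\tau^4 .
\end{equation}

Inserting \eqref{e:ebounds} and \eqref{e:Zbound} into \eqref{e:R} gives
\[
 \frac{R(\tau)}\eta-\Psi\geq\tau^3\big(0.122+0.213\,\tau-0.162\,\tau^2\big).
\]
Finally, by \eqref{e:bpsi} and $\vartheta<0.093$,
\[
 \frac{R(\tau)}\eta-\Psi-\vartheta(b^2-\Psi)\geq\tau^3\big(0.029+0.027\,\tau-0.0225\,\tau^2-0.02325\,\tau^3\big).
\]
On $[0,1]$ the last factor is at least $0.029-0.01875\,\tau>0$.
\end{proof}

\begin{proposition}\label{p:above}
Let $0\leq c\leq c_0$. If $v\geq u_c$ and $v-u_c\in W_0^{1,2}(\C_1)$, then $J_c(v)\geq J_c(u_c)$, with equality only for $v=u_c$.
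\end{proposition}

\begin{proof}
Let $w=v-u_c$ and $k_c=1/x_c-1$. Introduce the variable $s\in[-1,1]$ and the function $W$ by
\[
 x=\begin{cases}x_c(1+s),&s\leq0,\\ x_c(1+k_cs),&s\geq0,\end{cases}\qquad w=\sqrt{k_c}\,W .
\]
In Lemma \ref{l:energy}(2), discard the $\theta$-derivative in \eqref{e:gradient} and change variables. What remains is $1-x_c$ times the integral over $\theta$ of the expression $\J(W)$, with $\kappa_0$, $\mu$ and the constant $k$ in $p$ replaced by $\kappa$, $\kappa k_c$ and $k_c$. Since $c\leq c_0$, we have $\kappa\geq\kappa_0>0.74$ and $k_c\geq k$. Thus $\kappa k_c>\mu$, and
\begin{equation}\label{e:reduction}
 \frac{J_c(v)-J_c(u_c)}{1-x_c}\geq\int_0^{2\pi}\bigg[\J(W)+(\kappa k_c-\mu)\int_0^1\!\!\int_0^1r^2W_r^2\,ds\,dr\bigg]d\theta .
\end{equation}

Fix $\theta$ outside a null set. Then $W(\cdot,s)$ satisfies the hypotheses of Lemma \ref{l:hardy} for almost every $s$, and $\alpha_r=W(r,\cdot)/r$ is admissible for almost every $r$. For $s<0$ apply \eqref{e:hardyO} with $\lambda=\gamma(s)/2$. For $s>0$ apply \eqref{e:hardyK} with $A=I'(s)/(2\mu)$. By Fubini's theorem,
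\[
 \J(W)\geq\int_0^1\big[\E_-(\alpha_r)+\E_+(\alpha_r)-2\alpha_r(0)\big]r^2\,dr .
\]
For each $r$ choose $\tau$ as in Lemma \ref{l:plus}, and use the same $\tau$ in Lemma \ref{l:minus}. The terms containing $\alpha_r(0)$ cancel, and the bracket is nonnegative by Lemma \ref{l:poly}. Hence $\J(W)\geq0$ and $J_c(v)\geq J_c(u_c)$.

If equality holds, then \eqref{e:reduction} forces $w_r=0$ in $K$. As $w$ vanishes at $r=1$, it vanishes in $K$ and has zero trace on $\{x=x_c\}$. Lemma \ref{l:energy}(2) now gives $w=0$.
\end{proof}

\begin{theorem}\label{t:main}
Let $0\leq c\leq c_0$. If $v-u_c\in W_0^{1,2}(\C_1)$ and $v\neq u_c$, then
\[
 J_c(u_c)<J_c(v).
\]
Consequently, $J_c$ has a minimizer whose free boundary contains the vertex if and only if $c\leq c_0$.
\end{theorem}

\begin{proof}
Replacing $v$ by $\max\{v,0\}$ strictly lowers $J_c$ unless $v\geq0$, so we may assume $v\geq0$. We have
\[
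 J_c(v)+J_c(u_c)=J_c(\min\{v,u_c\})+J_c(\max\{v,u_c\}).
\]
By Propositions \ref{p:below} and \ref{p:above}, each term on the right is at least $J_c(u_c)$. At least one of the two inequalities is strict, since $v\neq u_c$. This proves the first assertion. The vertex lies on $\partial\{u_c>0\}$, so the second assertion follows from the first and Theorem \ref{t:allen}.
\end{proof}

\section{Cones of high dimension}\label{s:high}

Now let $\C=\{(z,z_{n+1})\in\R^n\times\R: z_{n+1}=c|z|\}$ with $n\geq3$. Then $|\nabla_cv|^2=\kappa v_r^2+r^{-2}|\nabla_{S^{n-1}}v|^2$. In this section we use the polar angle $\phi$ rather than $x$. Let $\{\phi<\phi_c\}$ be the cap in $S^{n-1}$ with first Dirichlet eigenvalue $(n-1)\kappa$. Let $f(\phi)$ be its positive eigenfunction, normalized by $f'(\phi_c)=-1$ and extended by zero. The symmetric solution is $u_c=rf$.

As in \cite{cjk04,a17}, we call $u_c$ \emph{stable} if
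\begin{equation}\label{e:stability}
 \int_{\partial\Omega}H\zeta^2\leq\int_\Omega|\nabla_c\zeta|^2\qquad\text{for all }\zeta\in C_c^\infty(\C\setminus\{0\}).
\end{equation}
Here $H=-(n-2)r^{-1}\cot\phi_c$ is the mean curvature of $\partial\Omega$, and the integrals are taken with the Riemannian measures.

\begin{theorem}\label{t:high}
Fix $M>4$ and let $1+c^2=n/M$. For all sufficiently large $n$, the solution $u_c$ is stable but is not a minimizer of $J_c$.
\end{theorem}

\begin{proof}
We have $\kappa=M/n$. Let $\sigma$ be the uniform probability measure on $S^{n-1}$, let $\|\cdot\|$ be the norm of $L^2(\sigma)$, and write $d=\phi_c-\pi/2>0$. We first show that
\begin{equation}\label{e:d}
 d\to0\quad\text{and}\quad nd^2\to\infty\qquad\text{as }n\to\infty .
\end{equation}
Recall that under $\sigma$ the variable $\sqrt n(\phi-\pi/2)$ converges in distribution to a standard Gaussian. For fixed $\epsilon>0$, take the function of $\phi$ that equals $1$ up to $\pi/2+\epsilon$, vanishes beyond $\pi/2+2\epsilon$, and is linear in between. Its Rayleigh quotient tends to zero, whereas $(n-1)\kappa\to M$. Hence $d<2\epsilon$ for large $n$. Next, the Poincar\'e inequality on $S^{n-1}$ and Cauchy--Schwarz give
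\[
 (1-\kappa)\|f\|^2\leq\Big(\int f\,d\sigma\Big)^2\leq\sigma(\{\phi<\phi_c\})\,\|f\|^2 .
\]
So $\sigma(\{\phi>\phi_c\})\leq\kappa\to0$, which forces $\sqrt n\,d\to\infty$.

We now prove stability. Let $g(\phi)>0$ be regular at $\phi=0$ and such that $r^{1-n/2}g$ is harmonic. Put $q=g'/g$ and $D=q+(n-2)\cot\phi$. Then $D>0$ on $(0,\pi/2]$, and
\[
 D'=\frac{\kappa(n-2)^2}4-qD-\frac{n-2}{\sin^2\phi}.
\]
For large $n$ we have $\kappa(n-2)\cos^2d>4$ by \eqref{e:d}. So $D'>0$ at any zero of $D$ in $[\pi/2,\phi_c]$, and there can be no first such zero. Thus $D(\phi_c)>0$. With $X=\nabla_c\log(r^{1-n/2}g)$, integration by parts gives
\[
 \int_\Omega|\nabla_c\zeta|^2=\int_\Omega|\nabla_c\zeta-\zeta X|^2+\int_{\partial\Omega}\frac{q(\phi_c)}r\,\zeta^2\geq\int_{\partial\Omega}H\zeta^2,
\]
which is \eqref{e:stability}.

To see that $u_c$ is not a minimizer, we show that $f$ is small. The flux $|f'|\sin^{n-2}\phi$ increases on $(0,\phi_c)$, and $\log\cos y+y^2/2$ decreases on $(0,\pi/2)$. So for $0\leq y< d$,
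\[
 |f'(\pi/2+y)|\leq\Big(\frac{\cos d}{\cos y}\Big)^{n-2}\leq e^{-(n-2)d(d-y)/2}.
\]
Integrating, $f(\pi/2)\leq2/((n-2)d)$. The function $\max\{f-f(\pi/2),0\}$ is supported in a hemisphere, whose first Dirichlet eigenvalue is $n-1$. Its norm is therefore at most $\sqrt\kappa\,\|f\|$. Hence $\|f\|\leq f(\pi/2)/(1-\sqrt\kappa)$, and by \eqref{e:d},
\begin{equation}\label{e:small}
 n\|f\|^2\to0 .
\end{equation}

By homogeneity we may compare energies on $\{r<2\}$, and we normalize the volume form to be $r^{n-1}dr\,d\sigma$. Let
\[
 v=\frac{\max\{r-r^{1-n},0\}}{1-2^{-n}}\,f .
\]
Then $0\leq v\leq u_c$ on $\{r\leq2\}$, with $v=u_c$ at $r=2$. The difference $w=u_c-v$ vanishes on $\partial\Omega$ and is harmonic in $\Omega$ away from $\{r=1\}$. Across $\{r=1\}$ its radial derivative drops by $nf/(1-2^{-n})$. The identity of Lemma \ref{l:energy}(1) holds in every dimension, so the energy of $v$ minus that of $u_c$ equals
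\[
 \int|\nabla_cw|^2-|\Omega\cap\{r<1\}|\leq\frac{n\kappa\,\|f\|^2}{1-2^{-n}}-\frac1{2n}.
\]
Since $n\kappa=M$, this is negative for large $n$ by \eqref{e:small}.
\end{proof}

\end{document}
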